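# The sharp Gross–Orlicz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roberto and Zegarliński proved that, for reversible diffusions on $\mathbb R^n$, an $F$-Sobolev inequality is equivalent to hypercontractivity along a "standard" family of Young functions. We extend this equivalence to all Markov semigroups with an invariant probability measure. We then determine the optimal gain of integrability for regular $F$ of at most logarithmic growth. For reversible semigroups it is governed by a Hamilton–Jacobi equation, and it can be strictly better than the standard one. Without reversibility the standard family is optimal. As an application we find sharp Orlicz targets for the diffusions with potential $|x|^\alpha$, $1<\alpha<2$.

## 1. Introduction

### 1.1 Setting

Let $(X,\mu)$ be a standard probability space. A *Markov semigroup* is a strongly continuous semigroup $(P_t)$ of positivity preserving operators on $L^2(\mu)$ with $P_t1=1$ and $\mu(P_tf)=\mu(f)$. It is *reversible* if its generator $L$ is self-adjoint. Let $\mathcal B$ be the set of measurable functions with values in a compact subset of $(0,\infty)$, and let $\mathcal D=\mathcal B\cap\operatorname{Dom}L$.

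A *Young function* is a convex function $\Phi:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$. Its Luxemburg norm is $\|f\|_\Phi=\inf\{a>0:\mu(\Phi(|f|/a))\le1\}$. Put
$$\mathcal E(f)=-\mu(fLf),\qquad \mathcal E_\Phi(f)=-\mu(\Phi'(f)Lf),\qquad R_\Phi=\frac{\Phi\Phi''}{\Phi'^2}\circ\Phi^{-1}.$$
For $L=\Delta-\nabla V\cdot\nabla$ one has $\mathcal E_\Phi(f)=\mu(\Phi''(f)|\nabla f|^2)$.

A *family* $(\Phi_t)_{t\ge0}$ consists of Young functions and is jointly $C^1$ on $[0,\infty)\times(0,\infty)$. A dot denotes the time derivative. Hypercontractivity along the family means
$$\|P_tf\|_{\Phi_t}\le\|P_sf\|_{\Phi_s}\qquad(0\le s\le t,\ f\in L^1).\tag{HC}$$

We consider the inequality
$$\mu\big(\Phi_0(f)F(\Phi_0(f))\big)\le c\,\mathcal E_{\Phi_0}(f)\qquad(f\in\mathcal D,\ \|f\|_{\Phi_0}=1).\tag{1}$$
We write $S(F,D)$ for the $F$-Sobolev inequality with defect $D\ge0$:
$$\mu\big(f^2F(f^2)\big)\le\mathcal E(f)+D\qquad(f\in\mathcal D,\ \|f\|_2=1).$$
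Here the multiplicative constant is absorbed into $F$. Thus $S(F,0)$ is (1) with $\Phi_0=x^2$ and $c=1/2$.

### 1.2 Previous results

For $F=\kappa\log$ and reversible semigroups, Gross [G] proved that $S(F,0)$ is equivalent to (HC) for $\Phi_t=x^{q(t)}$, where $q(t)=1+e^{4\kappa t}$. This exponent is sharp by Nelson [N]. For non-reversible chains, Diaconis and Saloff-Coste [DS] obtained half of this exponential rate.

General $F$-Sobolev inequalities were studied by Rosen [Ro], Wang [W], and Gong and Wang [GW]. Barthe, Cattiaux and Roberto [BCR] proved a Gross theorem for the functions $x^pe^{qF(x^p)}$. Their main example is the potential $|x|^\alpha$, with
$$F_\beta(u)=\log^\beta(1+u)-\log^\beta2,\qquad \beta=2-2/\alpha .$$
For this potential they also obtained targets of the same form by a direct probabilistic method.

The strongest general equivalence we know is due to Roberto and Zegarliński [RZ, Theorem 3.9]. Their *standard family* solves
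$$\dot\Phi_t=\lambda'(t)\,\Phi_tF(\Phi_t),\qquad\lambda(0)=0,\quad \lambda'\ge0.$$
Their *standard hypotheses* are as follows:

- $F$ is $C^2$ and increasing, $F(1)=0$, and $uF(u)$ is convex;
- $1/(uF(u))$ is not integrable at $0$, at $1$, or at $\infty$;
- $\Phi_0$ is a $C^2$ $N$-function and $\Phi_0F(\Phi_0)/\Phi_0'$ is convex.

For $L=\Delta-\nabla V\cdot\nabla$ on $\mathbb R^n$, they show that (1) implies (HC) if $\lambda'\le1/c$, or more generally if $R_{\Phi_t}\ge c\lambda'(t)R_{\Phi_0}$. Conversely, (HC) implies (1) with $c=1/\lambda'(0)$. They conjecture that their results extend to symmetric Dirichlet forms.

Related work treats non-power versions of Gaussian hypercontractivity [H, IK] and Orlicz smoothing of $L^1$ by certain nonlocal semigroups [BK]. To our knowledge, the optimal Orlicz target implied by a sublogarithmic $F$-Sobolev inequality has not been determined.

### 1.3 New results

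The first theorem removes the diffusion and reversibility assumptions. In the reversible case it also lets the speed $\lambda'$ depend on the level.

**Theorem 1.** Let $F:(0,\infty)\to\mathbb R$ be continuous, let $c>0$, and let $(\Phi_t)$ be a family.

**(a)** Suppose that each $\Phi_0^{-1}\circ\Phi_t$ is convex and that $\dot\Phi_t\le\gamma(t)\Phi_tF(\Phi_t)$ with $0\le\gamma\le1/c$. Then (1) implies (HC) for every Markov semigroup.

**(b)** Suppose that $F$ is nondecreasing, $F(1)=0$, and each $\Phi_t'$ is locally Lipschitz on $(0,\infty)$. Suppose also that there are continuous nonincreasing functions $m_t$ with $0\le m_t\le R_{\Phi_t}$ a.e. and
$$\dot\Phi_t\le4\,m_t(\Phi_t)\,\Phi_tF(\Phi_t).$$
Then $S(F,0)$ implies (HC) for every reversible Markov semigroup.

**(c)** Conversely, if $c\dot\Phi_0=\Phi_0F(\Phi_0)$, then (HC) implies (1) for every Markov semigroup.

For a standard family, $\Phi_0^{-1}\circ\Phi_t$ is the flow of the convex vector field $\Phi_0F(\Phi_0)/\Phi_0'$, and is therefore convex. So (a) and (c) give the equivalence of [RZ], with the same constant, for all Markov semigroups. This includes the conjectured extension of that equivalence to Dirichlet forms. For $\Phi_0=x^2$, the constant choice $m_t=\lambda'(t)/4$ in (b) also recovers the faster speeds allowed in [RZ].

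Our main results concern optimality. They use the following hypothesis.

**(R)** The function $F$ is continuous and nondecreasing, and $uF(u)$ is bounded on $(0,1]$. Moreover $F(e^\ell)=W(\ell)+O(1)$ as $\ell\to\infty$, where $W\in C^2[\ell_0,\infty)$ satisfies
$$W\ge1,\qquad W\to\infty,\qquad 0\le W'\le K,\qquad WW''\to0 .$$

Examples are $W=\kappa\ell^\beta$ with $0<\beta\le1$, $W=\ell/\log\ell$, and $W=\log\ell$.

A Young function $\Phi$ has *profile* $\sigma$ if $\log\Phi^{-1}(e^\ell)=\sigma(\ell)+O(1)$ as $\ell\to\infty$. The profile determines $L^\Phi$ up to an equivalent norm, and a smaller profile gives a smaller space. A Young function $\Xi$ *beats* $\sigma$ if
$$\log\Xi^{-1}(e^\ell)-\sigma(\ell)\to-\infty,$$
however slowly. We call a target optimal if no function that beats its profile is a target.

For $1<p<\infty$, define $\theta$ and $\tau$ by
$$\partial_t\theta+4W(\ell)\,\partial_\ell\theta\,(1-\partial_\ell\theta)=0,\qquad\theta(0,\ell)=\ell/p,\tag{2}$$
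$$\partial_t\tau+2W(\ell)\,\partial_\ell\tau=0,\qquad\tau(0,\ell)=\ell/2.\tag{3}$$
Lemma 8 constructs these solutions by characteristics, for every $t$ and all large $\ell$.

Let $\Sigma_t$ be the standard family with $\Sigma_0=x^2$ and $\lambda(t)=2t$. It has profile $\tau(t,\cdot)$. Indeed, by Gronwall's lemma the flows of $2F(e^\ell)$ and $2W(\ell)$ stay a bounded distance apart on bounded time intervals.

**Theorem 2.** Assume (R), and fix $1<p<\infty$ and $D\ge0$.

**(a)** There is a family with $\Phi_0=x^p$ and profiles $\theta(t,\cdot)$ along which every reversible Markov semigroup satisfying $S(F,D)$ obeys (HC).

**(b)** There is a family with $\Phi_0=x^2$ and profiles $\tau(t,\cdot)$ along which every Markov semigroup satisfying $S(F,D)$ obeys (HC).

**(c)** Let $p=2$, and assume also the standard hypotheses with $\Phi_0=x^2$. There are Young functions $\Phi_t^*$ with $\Phi_0^*=x^2$, $\Phi_t^*(1)=1$ and profiles $\theta(t,\cdot)$ such that, for every reversible Markov semigroup,
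$$S(F,0)\iff \|P_tf\|_{\Phi_t^*}\le\|f\|_2\ \text{ for all }t\ge0,\ f\in L^2 .$$

**Theorem 3.** Assume (R), $F(1)=0$, and that $F$ is $C^2$ near $1$.

**(a)** There is a reversible Markov semigroup satisfying $S(F,0)$ with the following property. For all $t>0$, $1<p<\infty$ and $\Xi$ beating $\theta(t,\cdot)$, we have $P_tL^p\not\subset L^\Xi$.

**(b)** There is a Markov semigroup satisfying $S(F,0)$ with the following property. For all $t>0$ and $\Xi$ beating $\tau(t,\cdot)$, we have $P_tL^2\not\subset L^\Xi$.

For $F=\kappa\log$, equation (2) gives Nelson's exponent $1+(p-1)e^{4\kappa t}$, while (3) gives $2e^{2\kappa t}$. So the halving of the rate without reversibility is unavoidable for general Markov semigroups.

**Corollary 4.** Let $1<\alpha<2$, and let $V\in C^2(\mathbb R)$ be even and equal to $|x|^\alpha$ for large $|x|$. Let $P_t$ be generated by $\Delta-\sum_iV'(x_i)\partial_i$ on $\mathbb R^n$. Put
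$$\beta=2-2/\alpha,\qquad\kappa=\alpha^2/4,\qquad W=\kappa\ell^\beta.$$
For $t>0$, the operator $P_t$ maps $L^p$ boundedly into the Orlicz space with profile $\theta(t,\cdot)$, and this target is optimal. For $p=2$,
$$\theta(t,\ell)=\frac\ell2-\kappa t\ell^\beta+\Big(\frac43+o(1)\Big)\beta^2\kappa^3t^3\ell^{3\beta-2},\tag{4}$$
$$\tau(t,\ell)=\frac\ell2-\kappa t\ell^\beta+(1+o(1))\,\beta\kappa^2t^2\ell^{2\beta-1}.\tag{5}$$

Now let $\alpha>4/3$. Let $\Xi$ be any standard Young function built from $x^2$ and $F_\beta$, or any Young function $x^2e^{qF_\beta(x^2)}$ with $q\ge0$. If $P_tL^2\subset L^\Xi$, then the profile of $\Xi$ exceeds $\theta(t,\cdot)$ by at least $(1+o(1))\beta\kappa^2t^2\ell^{2\beta-1}$, which tends to infinity.

Thus, for $4/3<\alpha<2$, our target is strictly smaller than those of [BCR] and [RZ] in their main example, whatever constants are used there. For $\alpha\le3/2$, formula (4) gives the optimal target explicitly: $\Phi^{-1}(u)\asymp\sqrt u\,\exp(-\kappa t\log^\beta u)$.

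We make no optimality claim for superlogarithmic $F$.

## 2. Proof of Theorem 1

We repeatedly use the following approximation. If $f\in\mathcal B$, then $f_\varepsilon=\varepsilon^{-1}\int_0^\varepsilon P_sf\,ds$ belongs to $\mathcal D$. These functions take values in a fixed compact subset of $(0,\infty)$ and converge to $f$ in $L^2$. Hence they converge in every Luxemburg norm.

The first lemma is Gross's differentiation argument, in the Orlicz form of [BCR, RZ].

**Lemma 5.** Let $f\in\mathcal D$, $N(t)=\|P_tf\|_{\Phi_t}$ and $g=P_tf/N(t)$. Then
$$(\log N)'(t)\;\mu(g\Phi_t'(g))=\mu(\dot\Phi_t(g))-\mathcal E_{\Phi_t}(g).\tag{6}$$
If the right side is nonpositive for all $t$ and all $g\in\mathcal D$ with $\mu(\Phi_t(g))=1$, then (HC) holds.

*Proof.* The curve $P_tf$ is $C^1$ in $L^2$ and takes values in a fixed compact subset of $(0,\infty)$. Hence $(t,a)\mapsto\mu(\Phi_t(P_tf/a))$ is $C^1$, with negative derivative in $a$. The implicit function theorem gives (6).

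Applied to the family shifted by $s$, this gives $\|P_{t-s}f\|_{\Phi_t}\le\|f\|_{\Phi_s}$ for $f\in\mathcal D$. The bound extends to $\mathcal B$ by approximation, and to bounded $f\ge0$ by adding a small constant. Monotone convergence and $|P_tf|\le P_t|f|$ extend it to all $f\in L^1$. Now replace $f$ by $P_sf$. ∎

The next lemma replaces the chain rule by Jensen's inequality. Composition with convex functions is also used in [RZ, §3.4].

**Lemma 6.** Let $\Phi_0$ and $\Phi$ be Young functions that are $C^1$ on $(0,\infty)$, and suppose $\Gamma=\Phi_0^{-1}\circ\Phi$ is convex. If (1) holds for a continuous $F$, then it holds with $\Phi$ in place of $\Phi_0$.

*Proof.* For $k\in\mathcal B$ put $\hat k=k/\|k\|_{\Phi_0}$ and
$$Q(k)=\frac{\mu\big(\Phi_0(\hat k)F(\Phi_0(\hat k))\big)}{\mu(\hat k\,\Phi_0'(\hat k))}.$$
By (1), and by (6) for the constant family $\Phi_0$,
$$\log\|P_\varepsilon k\|_{\Phi_0}\le\log\|k\|_{\Phi_0}-\frac1c\int_0^\varepsilon Q(P_sk)\,ds\tag{7}$$
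for $k\in\mathcal D$. By approximation, (7) holds for $k\in\mathcal B$.

Let $g\in\mathcal D$ with $\mu(\Phi(g))=1$. Put $k=\Gamma(g)$, so that $\|k\|_{\Phi_0}=1$, and let $n_\varepsilon=\|P_\varepsilon k\|_{\Phi_0}$. Jensen's inequality gives $\Phi(P_\varepsilon g)\le\Phi_0(P_\varepsilon k)$. For $y,n>0$, convexity gives
$$\Phi_0(y)-\Phi_0(y/n)\le(1-1/n)\,y\Phi_0'(y)\le(\log n)\,y\Phi_0'(y).$$
Together with (7), these imply
$$\mu(\Phi(P_\varepsilon g))-1\le(\log n_\varepsilon)\,\mu\big(P_\varepsilon k\,\Phi_0'(P_\varepsilon k)\big)\le-\frac\varepsilon c\,\mu\big(\Phi(g)F(\Phi(g))\big)+o(\varepsilon).$$
The left side equals $-\varepsilon\mathcal E_\Phi(g)+o(\varepsilon)$, which proves the lemma. ∎

For a reversible semigroup, the measure $\pi_\varepsilon(dx,dy)=\mu(dx)P_\varepsilon(x,dy)$ is symmetric. By the spectral theorem, $\mathcal E$ extends to $L^2$ as the increasing limit
$$\mathcal E(f)=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\iint(f(x)-f(y))^2\,d\pi_\varepsilon\in[0,\infty].\tag{8}$$
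Since $\mathcal E(f_\varepsilon)\le\mathcal E(f)$, the inequality $S(F,D)$ extends from $\mathcal D$ to $\mathcal B$. The following lemma is the Stroock–Varopoulos argument.

**Lemma 7.** Let the semigroup be reversible, and let $\Phi$ be a Young function with $\Phi'$ locally Lipschitz on $(0,\infty)$. Let $h$ be a primitive of $\sqrt{R_\Phi(u)/u}$. Then $\mathcal E_\Phi(g)\ge\mathcal E(h(\Phi(g)))$ for $g\in\mathcal D$.

*Proof.* We have $(h\circ\Phi)'=\sqrt{\Phi''}$ a.e. By Cauchy–Schwarz,
$$\big(h(\Phi(a))-h(\Phi(b))\big)^2\le(a-b)(\Phi'(a)-\Phi'(b)).$$
Take $a=g(x)$ and $b=g(y)$, integrate against $\pi_\varepsilon/(2\varepsilon)$, and let $\varepsilon\downarrow0$. ∎

*Proof of Theorem 1.* Part (c) follows from (6) at $t=0$. For the other parts, fix $g\in\mathcal D$ such that $U=\Phi_t(g)$ has $\mu(U)=1$. By Lemma 5, it suffices to prove $\mu(\dot\Phi_t(g))\le\mathcal E_{\Phi_t}(g)$.

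(a) Jensen's inequality gives $\mathcal E_{\Phi_t}(g)\ge0$. Hence, by Lemma 6,
$$\mu(\dot\Phi_t(g))\le\gamma(t)\,\mu(UF(U))\le c\gamma(t)\,\mathcal E_{\Phi_t}(g)\le\mathcal E_{\Phi_t}(g).$$

(b) We claim that, for every $k>0$,
$$\mu\big(1_{\{U\le k\}}UF(U)\big)\le\mathcal E(\sqrt{U\wedge k}).\tag{9}$$
If $k\le1$, the left side is nonpositive. If $k>1$, put $w=U\wedge k$. Since $F(k)\ge0$ and $\mu(w)\le1$, the left side is at most
$$\mu(wF(w))\le\mu\big(wF(w/\mu(w))\big)\le\mathcal E(\sqrt w).$$

On a compact interval containing the values of $U$, write $m_t(u)=\nu([u,\infty))$ with $\nu$ a finite positive measure. Let $h$ be as in Lemma 7. For $a<b$ in this interval, Minkowski's integral inequality gives
$$2\big\|\sqrt{b\wedge k}-\sqrt{a\wedge k}\big\|_{L^2(\nu(dk))}\le\int_a^b\sqrt{m_t(u)/u}\,du\le h(b)-h(a).$$
Integrate (9) against $\nu$. Using (8), monotone convergence and Lemma 7, we get
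$$\mu(\dot\Phi_t(g))\le4\int\mathcal E(\sqrt{U\wedge k})\,\nu(dk)\le\mathcal E(h(U))\le\mathcal E_{\Phi_t}(g).\qquad∎$$

## 3. The two profiles

Assume (R) from now on. Extend $W$ by the constant $W(\ell_0)$ to the left of $\ell_0$, and put $\bar F(u)=W(\log u)$. Then
$$|uF(u)-u\bar F(u)|\le C(1+u),\qquad\bar F(ab)\le\bar F(a)+K\log_+b.\tag{10}$$
In particular, replacing $F$ by $\bar F$ only changes the defect.

**Lemma 8.** For every $T$ there are $\ell_T$ and $\delta,C>0$ such that (2) and (3) have $C^2$ solutions on $[0,T]\times[\ell_T,\infty)$. For $\sigma=\theta$ and for $\sigma=\tau$,
$$\delta\le\partial_\ell\sigma\le1-\delta,\qquad|W\,\partial_\ell^2\sigma|\le C.\tag{11}$$
If $p=2$, then also $\partial_\ell\sigma\le1/2$ and $\theta\le\tau$. The solutions constructed for different $T$ agree for large $\ell$.

*Proof.* The characteristics of (2) are
$$\dot\ell=4W(\ell)(1-2r),\qquad\dot r=-4W'(\ell)\,r(1-r),\qquad\ell(0)=a,\quad r(0)=1/p.$$
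Along them,
$$\frac d{dt}\log\frac r{1-r}=-4W'(\ell)\in[-4K,0].\tag{12}$$
Thus $\delta\le r\le1/p$ on $[0,T]$. Also $|\dot\ell|\le C\ell$ for large $\ell$. For large $a$, the solution therefore exists on $[0,T]$ and satisfies $e^{-CT}a\le\ell\le e^{CT}a$.

We next show that characteristics do not cross. Put $J=\partial_a\ell$ and $I=\partial_ar$. Then $J(0)=1$, $I(0)=0$, and
$$\dot J=4W'(1-2r)J-8WI,\qquad\dot I=-4W''r(1-r)J-4W'(1-2r)I.$$
While $J>0$, the function $z=WI/J$ satisfies
$$\dot J/J=4W'(1-2r)-8z,\qquad\dot z=-4WW''r(1-r)-4W'(1-2r)z+8z^2.$$
Let $\eta$ be the supremum of $|WW''|$ on $[e^{-CT}a,\infty)$. As long as $J>0$ and $|z|\le1$, Gronwall's lemma gives
$$J\ge e^{-(4K+8)T},\qquad|z|\le\eta Te^{(4K+8)T}.$$
For large $a$ the last bound is less than $1$. Both estimates then persist on $[0,T]$. Hence $a\mapsto\ell(t,a)$ is a $C^1$ diffeomorphism between half-lines.

Define
$$\theta(t,\ell(t,a))=\frac ap-\int_0^t4Wr^2\,ds.$$
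The equations above give $\frac d{dt}(rJ)=-\partial_a(4Wr^2)$. It follows that $\partial_\ell\theta=r$, and then that $\partial_t\theta=-4Wr(1-r)$. Both derivatives are $C^1$, and $W\partial_\ell^2\theta=z$.

For (3), define $a=a(t,\ell)$ by $\int_a^\ell dk/W(k)=2t$, and put $\tau=a/2$. Then
$$\partial_\ell\tau=\frac{W(a)}{2W(\ell)}\in\Big[\frac{e^{-2Kt}}2,\frac12\Big],\qquad W(\ell)\,\partial_\ell^2\tau=(W'(a)-W'(\ell))\,\partial_\ell\tau .$$

Finally let $p=2$. Along a solution of $\dot\ell=2W(\ell)$, the function $\tau$ is constant, while $\theta$ has derivative $-2Wr(1-2r)\le0$. So $\theta\le\tau$ for large $\ell$. ∎

## 4. Proof of Theorem 2

Take $\sigma=\theta$ in case (a). Take $\sigma=\tau$ and $p=2$ in case (b). Constants in this section are locally uniform in $t$ and independent of the semigroup. We often suppress $t$.

**Step 1: the Young functions.** Choose a smooth function $\ell_*(t)$ so large that Lemma 8 applies on a neighbourhood of $\{\ell\ge\ell_*(t)\}$. For $\ell<\ell_*(t)$, redefine
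$$\sigma(t,\ell)=\sigma(t,\ell_*(t))+(\ell-\ell_*(t))/p.$$
Put $r=\partial_\ell\sigma$, so that $\delta\le r\le1-\delta$ on all of $\mathbb R$. Set
$$G=4W(1-r)\ \text{ in case (a)},\qquad G=2W\ \text{ in case (b)}.$$
Above $\ell_*$ we have $\partial_t\sigma=-Gr$, and $G$ is Lipschitz by (11). Below $\ell_*$ both $\partial_t\sigma$ and $G$ are bounded. Hence, for all real $k,\ell\ne\ell_*$,
$$\partial_t\sigma=-Gr+O(1),\qquad|G(\ell)-G(k)|\le C(1+|\ell-k|).\tag{13}$$

Write $u=e^\ell$ and define
$$\psi_t(u)=\frac1p\int_{-\infty}^{\ell}e^{\sigma(t,k)}\,dk.$$
By dominated convergence, $\psi$ is jointly $C^1$. Moreover
$$\psi_0(u)=u^{1/p},\qquad\psi_t(u)\asymp e^{\sigma(t,\ell)},\qquad\psi_t'(u)=\frac{e^{\sigma(t,\ell)}}{pu},\qquad-\frac{u\psi_t''(u)}{\psi_t'(u)}=1-r(\ell)\ \text{ a.e.}$$
So $\psi_t$ is a concave increasing bijection of $[0,\infty)$. Its inverses $\Psi_t=\psi_t^{-1}$ form a family with profiles $\sigma(t,\cdot)$. Each $\Psi_t'$ is locally Lipschitz, and $R_{\Psi_t}(u)=1-r(\ell)$. If $p=2$, then $R_{\Psi_t}\ge1/2$, which says that $\sqrt{\Psi_t}$ is convex.

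For $k\le\ell$ we have $e^{\sigma(k)-\sigma(\ell)}\le e^{-\delta(\ell-k)}$. Also $\int_{-\infty}^\ell r(k)e^{\sigma(k)-\sigma(\ell)}dk=1$. Therefore (13) gives
$$\dot\Psi_t(\psi_t(u))=-\frac{\dot\psi_t(u)}{\psi_t'(u)}=u\int_{-\infty}^\ell\big(G(k)r(k)+O(1)\big)e^{\sigma(k)-\sigma(\ell)}dk=u\,\big(G(\ell)+O(1)\big).\tag{14}$$

**Step 2: the dissipation.** Let $g\in\mathcal D$, and suppose that $U=\Psi_t(g)$ has $\mu(U)=1$. We claim that
$$\mathcal E_{\Psi_t}(g)\ge\mu\big(U\,G(\log U)\big)-C.\tag{15}$$
By (10), $S(\bar F,D_1)$ holds for some $D_1$. In case (b), the claim is Lemma 6 with $\Phi_0=x^2$, $c=1/2$, and $\bar F-D_1$ in place of $F$.

In case (a), inequality (13) and the Lipschitz property of $W$ give
$$W(\ell)\,|r(k)-r(\ell)|\le C(1+|\ell-k|).$$
The function $h$ of Lemma 7 can thus be taken to be
$$h(u)=\int_{-\infty}^\ell\sqrt{1-r(k)}\,e^{k/2}dk=2\sqrt u\,\Big(\sqrt{1-r(\ell)}+O\big(1/W(\ell)\big)\Big).$$
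Consequently
$$4\delta u\le h(u)^2\le4u,\qquad h(u)^2\bar F(u)=u\,\big(G(\ell)+O(1)\big).$$
In particular $\|h(U)\|_2^2\le4$ and $h(U)^2/\|h(U)\|_2^2\ge\delta U$. Lemma 7, the inequality $S(\bar F,D_1)$ and (10) now give
$$\mathcal E_{\Psi_t}(g)\ge\mathcal E(h(U))\ge\mu\big(h(U)^2\bar F(\delta U)\big)-4D_1\ge\mu\big(h(U)^2\bar F(U)\big)-C.$$
This proves (15).

**Step 3: parts (a) and (b).** By (14) and (15), there is a continuous function $C(t)\ge0$ such that
$$\mu(\dot\Psi_t(g))-\mathcal E_{\Psi_t}(g)\le C(t)\qquad\text{whenever }g\in\mathcal D,\ \mu(\Psi_t(g))=1.$$
Put $\Lambda(t)=\int_0^tC(s)\,ds$ and $\Phi_t(x)=\Psi_t(e^{-\Lambda(t)}x)$. This does not change the profiles. For $y=e^{-\Lambda(t)}g$ we have $\mathcal E_{\Phi_t}(g)=\mathcal E_{\Psi_t}(y)$. Since $y\Psi_t'(y)\ge\Psi_t(y)$, we also have
$$\dot\Phi_t(g)\le\dot\Psi_t(y)-C(t)\Psi_t(y).$$
Lemma 5 now gives (HC).

**Step 4: part (c).** Let $\Phi_t$ be the family of part (a) for $p=2$ and $D=0$. Define
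$$\hat\Phi_t(x)=\big[x^2-(x-1)_+^2\big]+\Phi_t\big((x-1)_+\big),\qquad\Phi_t^*=\frac{\Sigma_t+t^2\hat\Phi_t}{1+t^2}.$$
The bracket is convex. So $\Phi_t^*$ is a Young function, with $\Phi_0^*=x^2$ and $\Phi_t^*(1)=1$. Since $\theta\le\tau$, for each $t>0$ we have $\Phi_t(x/C)\le\Phi_t^*(x)\le\Phi_t(Cx)$ for large $x$. Hence $\Phi_t^*$ has profile $\theta(t,\cdot)$.

Assume $S(F,0)$. The function $\Phi_t(x)/x^2$ is nondecreasing, because $\sqrt{\Phi_t}$ is convex. For $k\ge0$ with $0<\|k\|_2\le1$, part (a) therefore gives
$$\mu(\Phi_t(P_tk))\le\|k\|_2^2\,\mu\big(\Phi_t(P_tk/\|k\|_2)\big)\le\|k\|_2^2.$$
Let $f\ge0$ with $\|f\|_2=1$, and take $k=(f-1)_+$. By Jensen's inequality,
$$\mu(\hat\Phi_t(P_tf))\le\mu(f^2-k^2)+\mu(\Phi_t(P_tk))\le1.$$
Theorem 1(a) gives $\mu(\Sigma_t(P_tf))\le1$. Thus $\|P_tf\|_{\Phi_t^*}\le1$. Signed $f$ are handled by $|P_tf|\le P_t|f|$.

Conversely, assume the contraction property. For $f\in\mathcal D$ with $\|f\|_2=1$, it gives $\mu(\Sigma_t(P_tf))\le1+t^2$, with equality at $t=0$. Differentiating at $t=0$ yields $2\mu(f^2F(f^2))-2\mathcal E(f)\le0$. ∎

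## 5. Proof of Theorem 3

**Step 1: two models.** On $\mathbb R$, let $\mu=Z^{-1}e^{-V}dx$ with $V$ even and $C^2$. Let $B$ be odd and $C^1$. We make two choices.

- *Model I.* Take $B=0$, and $V'=2\sqrt{W(V)}$ for large $x$. Then $V''=2W'(V)$ for large $x$. Put $\sigma=\theta$.
- *Model II.* Take $V(x)=x$ and $B(x)=2W(x)$ for large $x$. Put $\sigma=\tau$ and $p=2$.

In both models, $A=V'+B$ is Lipschitz. Put $b=V'B-B'$. Integration by parts gives $\mu(b)=0$, and $\mu(Bf')=\mu(bf)$ for $f\in C_c^\infty$.

In Model II, $b=2W(|x|)+O(1)$. So $b_-$ has compact support and $b_+\in L^2(\mu)$. In this model define
$$\nu=\frac{b_+\,\mu}{\mu(b_+)},\qquad\mathcal Jf=b_-\,(\nu(f)-f).$$
In Model I put $\mathcal J=0$. Let
$$Lf=f''-Af'+\mathcal Jf.$$

We use the following standard result [EK, Chapter 8, Theorem 2.5]: for a Lipschitz vector field $A$, the closure of $\Delta-A\cdot\nabla$ on $C_c^\infty(\mathbb R^n)$ generates a Feller semigroup on $C_0(\mathbb R^n)$. The operator $\mathcal J$ is bounded on $C_0$ and satisfies the positive maximum principle. Hence the same conclusion holds for $L$.

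Since $\mu(\mathcal Jf)=\mu(bf)$, we have $\mu(Lf)=0$ on $C_c^\infty$. So $\mu$ is invariant, and we obtain a Markov semigroup $P_t$ on $L^2(\mu)$ with core $C_c^\infty$. In Model I it is reversible.

**Step 2: the defective inequality.** We follow Rosen's argument [Ro]. Let $f\in C_c^\infty$ with $\|f\|_2=1$, and put $v=f\sqrt{e^{-V}/Z}$. The operator $\mathcal J$ is bounded on $L^2(\mu)$, so
$$\mathcal E(f)\ge\mu(f'^2)+\tfrac12\mu(bf^2)-C=\int v'^2dx+\int\Big(\frac{V'^2}4-\frac{V''}2+\frac b2\Big)v^2dx-C.$$
In both models, the expression in parentheses is $W(V)+O(1)$. By (10),
$$\bar F(f^2)\le W(V)+K\log_+(Zv^2).$$

In any dimension $n$, if $\int v^2=1$, the Gagliardo–Nirenberg inequality states that $\int|v|^{2+4/n}\le C_n\int|\nabla v|^2$. Since $K\log_+(Zs)\le s^{2/n}/C_n+C$, it follows that
$$K\int v^2\log_+(Zv^2)\le\int|\nabla v|^2+C.$$
Combining these estimates gives
$$\mu\big(f^2\bar F(f^2/\|f\|_2^2)\big)\le\mathcal E(f)+C\|f\|_2^2.\tag{16}$$
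By the core property and Fatou's lemma, (16) holds for all nonzero $f\in\operatorname{Dom}L$.

**Step 3: travelling subsolutions.** Fix $t>0$. For $0\le s\le t$ and large $x$, put $\phi(s,x)=\sigma(s,V(x))$. By (11), the derivative
$$\phi_{xx}=V'^2\,\partial_\ell^2\sigma+V''\,\partial_\ell\sigma$$
is bounded. The quantity $\phi_s-\phi_x^2+A\phi_x$ is also bounded. Indeed, it vanishes in Model I by (2), and it equals $\phi_x-\phi_x^2$ in Model II by (3).

The field $A-2\phi_x$ is Lipschitz in $x$, uniformly in $s$. Solve
$$\dot\xi=(A-2\phi_x)(s,\xi),\qquad\xi(0)=y.$$
For large $y$ the solution exists on $[0,t]$ and satisfies $\xi(s)\ge e^{-Ct}y$.

Let $\omega(x)=(1-x^2)_+$ and $\zeta=\omega^3\in C_c^2$. With $\zeta$ and its derivatives evaluated at $x-\xi(s)$,
$$e^{-\phi}(\partial_s-\partial_x^2+A\partial_x)(e^\phi\zeta)=(\phi_s-\phi_{xx}-\phi_x^2+A\phi_x)\,\zeta+(A-2\phi_x-\dot\xi)\,\zeta'-\zeta''.$$
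Both coefficients are bounded on $|x-\xi(s)|\le1$, uniformly in $y$. We have $|\zeta'|\le6\omega^2$ and $\zeta''=24\omega-30\omega^2$. So the right side is at most
$$C\omega^3+C\omega^2-24\omega\le C_1\zeta,$$
with $C_1$ independent of $y$.

Define
$$w_s(x)=e^{\phi(s,x)-C_1s}\,\zeta(x-\xi(s)).$$
For large $y$, the support of $w_s$ is disjoint from that of $b_-$, so $\mathcal Jw_s\ge0$. Hence $\partial_sw_s\le Lw_s$. The functions $w_s$ lie in $C_c^2\subset\operatorname{Dom}L$, and
$$\frac d{ds}P_{t-s}w_s=P_{t-s}(\partial_sw_s-Lw_s)\le0.$$
Thus $P_tw_0\ge w_t$. In particular, for some $c_0>0$ independent of $y$,
$$P_tw_0(x)\ge c_0\,e^{\sigma(t,V(x))}\qquad\text{for }|x-\xi(t)|\le\tfrac12.\tag{17}$$
Since $\phi(0,\cdot)=V/p$, the quantity $\|w_0\|_p^p=Z^{-1}\int\zeta^p\,dx$ does not depend on $y$.

Suppose that $\Xi$ beats $\sigma(t,\cdot)$. Fix $N>0$ and $M>\max(1,Z)$. For large $y$, (17) gives $P_tw_0/N\ge M\,\Xi^{-1}(e^V)$ on an interval of length $1$. By convexity, $\Xi(P_tw_0/N)\ge Me^V$ on that interval. Therefore
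$$\mu\big(\Xi(P_tw_0/N)\big)\ge M/Z>1.$$
So $\|P_tw_0\|_\Xi\to\infty$ as $y\to\infty$. By the closed graph theorem, $P_tL^p\not\subset L^\Xi$.

**Step 4: removing the defect.** We use an estimate in the spirit of Rothaus [Rt]. For all $x>0$,
$$x^2F(x^2)-F'(1)(x^2-1)\le(x-1)^2\bar F\big((x-1)^2/2\big)+C(x-1)^2.$$
Near $1$ this follows from Taylor's formula. Near infinity it follows from (10). In the remaining range, the left side is bounded above and $(x-1)^2$ is bounded away from zero.

Let $f\in\mathcal D$ with $\|f\|_2=1$. Then $\mathcal E(f-1)=\mathcal E(f)$ and
$$\|f-1\|_2^2=2(1-\mu(f))\le2\operatorname{Var}_\mu f\le2.$$
Integrate the pointwise estimate and apply (16) to $f-1$. For some constant $M_0$, this gives
$$\mu(f^2F(f^2))\le\mathcal E(f)+M_0\operatorname{Var}_\mu f.$$
The right side is the energy form of the Markov semigroup
$$\widetilde P_tf=e^{-M_0t}P_tf+(1-e^{-M_0t})\,\mu(f).$$
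So $\widetilde P_t$ satisfies $S(F,0)$. It is reversible in Model I, and it has the same Orlicz targets as $P_t$. Model I proves (a), and Model II proves (b). ∎

## 6. Proof of Corollary 4

Take $F=\kappa F_\beta$, which satisfies (R) with $W=\kappa\ell^\beta$. For large $x$ we have $V'=2\sqrt{W(V)}$. So the one-dimensional semigroup is Model I.

In dimension $n$, put $\mathbf V(x)=\sum_iV(x_i)$. Since $W$ is subadditive,
$$\tfrac14|\nabla\mathbf V|^2-\tfrac12\Delta\mathbf V\ge\sum_iW(V(x_i))-Cn\ge W(\mathbf V)-Cn.$$
Step 2 of Section 5 therefore gives $S(F,D)$ for some $D$ depending on $n$. Theorem 2(a) gives the boundedness. Step 3 of Section 5, applied to functions of one coordinate, gives the optimality.

Let $p=2$. A characteristic ending at $(s,\ell)$ with $s\le t$ stays at levels $\ell(1+o(1))$, because $W(\ell)=o(\ell)$. By (12), uniformly in $s\le t$,
$$1-2r=\tanh\Big(2\int_0^sW'\Big)=(2+o(1))\,sW'(\ell).$$
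Integrating $\partial_s\theta=-W+W(1-2r)^2$ in $s$ gives (4). Expansion (5) follows from the explicit formula
$$\tau(t,\ell)=\tfrac12\big(\ell^{1-\beta}-2(1-\beta)\kappa t\big)^{1/(1-\beta)}.$$

Every standard Young function built from $x^2$ and $F_\beta$ equals $\Sigma_s$ for some $s\ge0$. The other functions in the statement have the form $x^2e^{2sF(x^2)}$ with $s\ge0$. In both cases the profile is $\ell/2-(s+o(1))\kappa\ell^\beta$.

If $s>t$, such a function beats $\theta(t,\cdot)$, so it is not a target. Suppose instead that $s\le t$. Since $F$ is increasing,
$$x^2e^{2sF(x^2)}\le\Sigma_s(x)\le\Sigma_t(x)\qquad(x\ge1).$$
The profile is then at least $\tau(t,\cdot)-O(1)$. Finally, $\alpha>4/3$ means $2\beta-1>0$, and $3\beta-2<2\beta-1$. Comparing (4) with (5) completes the proof. ∎
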